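\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hol}{\mathcal{O}(\overline{\mathbb{D}})}
\newcommand{\mbd}{b_{\rho,K}}

\title[Complete bounds for $\rho$-contractions]{A short proof of the complete functional calculus bounds for $\rho$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a $\rho$-contraction and let $F$ be a contractive matrix-valued analytic function on the closed unit disc. Hartz and de Vries found a sharp upper bound for $F(T)^*F(T)$ in terms of $F(0)$. We derive their bound, for every $\rho>0$, directly from the definition of a unitary $\rho$-dilation, using Pythagoras' theorem and completing a square.
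\end{abstract}

\maketitle

\section{Introduction}

Fix $\rho>0$. A unitary $\rho$-dilation of an operator $T\in B(\mathcal H)$ is a unitary $U$ on a Hilbert space $\mathcal K\supseteq\mathcal H$ satisfying
\begin{equation}\label{eq:dilation}
  T^k=\rho P_{\mathcal H}U^k|_{\mathcal H}\qquad (k\ge1).
\end{equation}
The operators that have such a dilation are the $\rho$-contractions, and they form the class $C_\rho$; see \cite[Section I.11]{SFB+10}. Write $\Hol$ for the functions holomorphic near the closed unit disc, and $\|F\|_\infty=\max_{|z|\le1}\|F(z)\|$ for $F\in M_n(\Hol)$.

For $\rho\ge1$, the similarity theorem of Okubo and Ando \cite{OA75} gives $\|F(T)\|\le\rho\|F\|_\infty$ whenever $T\in C_\rho$. Other proofs of this estimate are due to Hartz and M\textsuperscript{c}Carthy \cite{HM26}, building on \cite{COR23}, and, for $\rho\ge\sqrt2$, to Putinar and Tsikalas \cite{PT26}. More can be said when the value at the origin is known. Put
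\begin{equation*}
  c_\rho(t)=\frac{\rho}{2}(1-t)+\sqrt{\frac{\rho^2}{4}(1-t)^2+t}\qquad(0\le t\le1).
\end{equation*}
Then $\|f(T)\|\le c_\rho(|f(0)|^2)$ for scalar $f$ with $\|f\|_\infty\le1$. Drury \cite{Drury08} proved this for $\rho=2$, and Schwenninger and de Vries \cite{SV25} for $\rho\ge1$.

This note gives a short proof of the following two theorems of Hartz and de Vries \cite[Theorems 1.1 and 1.2]{HV26}, which treat matrix-valued functions and all $\rho>0$. To a matrix $A\in M_n(\mathbb C)$ with $\|A\|\le1$ and smallest singular value $m(A)$, we attach the numbers
\begin{equation}\label{eq:K}
  t_0=\begin{cases}\|A\|^2&\text{if }\rho\le1,\\ m(A)^2&\text{if }\rho>1,\end{cases}
  \qquad\qquad K=c_\rho(t_0).
\end{equation}

\begin{theorem}[Hartz--de Vries]\label{thm:norm}
Suppose that $\rho>0$, that $T\in C_\rho$, and that $F\in M_n(\Hol)$ satisfies $\|F\|_\infty\le1$. If $K$ is given by \eqref{eq:K} with $A=F(0)$, then $\|F(T)\|\le K$.
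\end{theorem}

The second theorem strengthens the first to an operator inequality. Set
\begin{equation*}
  \ell(t)=\rho K-(\rho K-1)t.
\end{equation*}
For $0\le s\le1$, define
\begin{equation}\label{eq:b}
  \mbd(s^2)=
  \begin{cases}
    \ell(s^2)&\text{if $\rho\le1$ or $(\rho K-1)s\le(\rho-1)K$},\\[2mm]
    1+\dfrac{(K-1)^2(1+s)}{2(K-1)-(\rho K-1)(1-s)}&\text{otherwise}.
  \end{cases}
\end{equation}
We refer to the two cases as the affine and the non-affine branch.

\begin{theorem}[Hartz--de Vries]\label{thm:main}
Under the hypotheses of Theorem \ref{thm:norm},
\begin{equation*}
  F(T)^*F(T)\le\mbd(A^*A).
\end{equation*}
\end{theorem}

The proof in \cite{HV26}, which is the only one we know of, factors $F$ through a Potapov--M\"obius transform and uses Sz.-Nagy's dilation theorem to pass to an auxiliary class $C_\rho^{(n)}$. A family of inequalities for that class is obtained from the intrinsic characterization of $C_\rho$, a spectral radius estimate and the minimum principle for harmonic functions. These inequalities are then carried back through the transform.

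Our argument needs none of these steps. We apply the contraction $F(U)$ to a single vector, chosen so that its component orthogonal to $\mathcal H^n$ does not get shorter. Its component in $\mathcal H^n$ then cannot get longer, and this is already the inequality that we need (Lemma \ref{lem:compression}). What remains is to estimate one quadratic form for each singular value of $F(0)$ (Proposition \ref{prop:form}). The only outside result used is the spectral theorem for $U$.

We do retain one idea from \cite[Lemma 3.3 and Proposition 3.5]{HV26}: add a multiple of a nonnegative form to $\|F(T)x\|^2$, and adjust one parameter for each singular value. Our multiplier and parameters correspond to the ones found there. Moreover, when $\|F(0)\|<1$, a M\"obius change of variables turns Lemma \ref{lem:compression} into a case of \cite[Lemmas 2.1 and 2.3]{HV26}, whose scalar precursor is \cite[Theorem 2.2]{SV25}. What is new is the direct proof of this inequality and its formulation in terms of $F$ itself, which also shortens the algebra that follows.

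Section \ref{sec:sharpness} recalls why the constant $K$ cannot be lowered.

\subsection*{AI disclosure}
The arguments and the text of this note were produced by an AI system.

\section{A compression inequality}

Let $U$ be a unitary $\rho$-dilation of $T$. Denote by $P$ the orthogonal projection of $\mathcal K^n$ onto $\mathcal H^n$, and put $P^\perp=I-P$. Scalar $n\times n$ matrices act on $\mathcal K^n$ and commute with $P$.

By \eqref{eq:dilation}, the operator $T$ is power bounded. Substitution into Taylor series therefore defines unital homomorphisms $H\mapsto H(T)$ and $H\mapsto H(U)$ on $M_n(\Hol)$, and
\begin{equation}\label{eq:calculus}
  H(T)=\rho PH(U)|_{\mathcal H^n}\qquad\text{whenever }H(0)=0.
\end{equation}
The spectral theorem gives $\|H(U)\|\le\|H\|_\infty$ for every $H\in M_n(\Hol)$.

Throughout, ``between $a$ and $b$'' includes the endpoints and allows $a$ and $b$ to be in either order.

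\begin{lemma}\label{lem:compression}
Let $T\in C_\rho$, and let $F\in M_n(\Hol)$ satisfy $\|F\|_\infty\le1$ and $F(0)=A=\diag(s_1,\dots,s_n)$ with $s_j\ge0$. Let $Q=\diag(q_1,\dots,q_n)$, where $q_j$ lies between $0$ and $(\rho-1)/(1+s_j)$. For $x\in\mathcal H^n$, put
\begin{equation*}
  d=F(T)x-Ax,\qquad p=\rho x+Qd.
\end{equation*}
Then $\|Ap+d\|\le\|p\|$.
\end{lemma}

\begin{proof}
Write $Q=(\rho-1)Y$, where $Y=\diag(y_1,\dots,y_n)$ and $0\le y_j\le1/(1+s_j)$. The conclusion is preserved under limits in $Y$, so we may assume that the upper bounds are strict, that is,
\begin{equation}\label{eq:y}
  0\le y_j<1-s_jy_j.
\end{equation}
Let $G=F-A$. Since $\|(I-YA)^{-1}Y\|<1$ by \eqref{eq:y}, the function $I+YG=(I-YA)+YF$ is invertible in $M_n(\Hol)$. Define
\begin{equation*}
  u=(I+YG(T))x=x+Yd,\qquad v=(I+YG(U))^{-1}u,\qquad w=G(U)v.
\end{equation*}
Applying \eqref{eq:calculus} to $H=G(I+YG)^{-1}$, we get $\rho Pw=H(T)u=G(T)x=d$. Now $v=u-Yw$ with $u\in\mathcal H^n$, and $F(U)v=Av+w$. Hence
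\begin{align*}
  \rho Pv&=p, & P^\perp v&=-YP^\perp w,\\
  \rho PF(U)v&=Ap+d, & P^\perp F(U)v&=(I-AY)P^\perp w.
\end{align*}
The right column and \eqref{eq:y} show that $\|P^\perp F(U)v\|\ge\|P^\perp v\|$. Since $\|F(U)v\|\le\|v\|$, Pythagoras' theorem forces $\|PF(U)v\|\le\|Pv\|$. By the left column, this is the assertion.
\end{proof}

\section{Quadratic forms}

In this section, $A\in M_n(\mathbb C)$ is a contraction and $K$ is given by \eqref{eq:K}. We need just two properties of $K$.

\begin{lemma}\label{lem:K}
The number $K$ lies between $1$ and $\rho$, and $\ell(s^2)\le K^2$ for every singular value $s$ of $A$.
\end{lemma}

\begin{proof}
By definition, $K$ is the only positive root of $\lambda^2-\rho(1-t_0)\lambda-t_0$. At $\lambda=1$ and $\lambda=\rho$, this polynomial takes the values $(1-\rho)(1-t_0)$ and $(\rho^2-1)t_0$. Their product is at most $0$, which proves the first claim.

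The equation for $K$ says that $\ell(t_0)=K^2$. If $\rho\le1$, then $\ell$ is nondecreasing and $s^2\le t_0$. If $\rho>1$, then $\ell$ is decreasing and $s^2\ge t_0$. In both cases $\ell(s^2)\le\ell(t_0)$.
\end{proof}

The next result supplies the parameters for Lemma \ref{lem:compression}. We choose each one so that a cross term vanishes. When this is impossible within the permitted range, we take an endpoint instead, and this accounts for the two branches of $\mbd$.

\begin{proposition}\label{prop:form}
For each singular value $s$ of $A$, there is a number $q$ between $0$ and $(\rho-1)/(1+s)$ such that, for all $x,d\in\mathcal H$ and $p=\rho x+qd$,
\begin{equation}\label{eq:form}
  \|sx+d\|^2+\frac K\rho\big(\|p\|^2-\|sp+d\|^2\big)\le\mbd(s^2)\|x\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Put $r=1+(1+s)q$. Choosing $q$ amounts to choosing $r$ between $1$ and $\rho$. The left-hand side of \eqref{eq:form} expands to
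\begin{equation}\label{eq:expanded}
  \ell(s^2)\|x\|^2-2\beta\Re\langle x,d\rangle-\gamma\|d\|^2,
\end{equation}
where
\begin{align*}
  \beta&=(K-1)s-K(1-s^2)q=K-s-rK(1-s),\\
  \gamma&=\frac K\rho\big((1+sq)^2-q^2\big)-1
    =\frac{rK}{\rho}\big(1-(1-s)q\big)-1
    =\frac{r(K+s+\beta)}{\rho(1+s)}-1.
\end{align*}

\emph{The affine branch.} It suffices to arrange that $\beta=0$ and $\gamma\ge0$. If $s<1$, take
\begin{equation*}
  r=\frac{K-s}{K(1-s)}.
\end{equation*}
Then $\beta=0$, and by Lemma \ref{lem:K},
\begin{equation*}
  \gamma=\frac{K^2-s^2}{\rho K(1-s^2)}-1=\frac{K^2-\ell(s^2)}{\rho K(1-s^2)}\ge0.
\end{equation*}
We check that $r$ lies between $1$ and $\rho$. For $\rho>1$, we have $r\ge1$ because $K\ge1$, and $r\le\rho$ is exactly the branch condition $(\rho K-1)s\le(\rho-1)K$. For $\rho\le1$, we have $r\le1$ because $K\le1$, and $\gamma\ge0$ gives $r\ge\rho(1+s)/(K+s)\ge\rho$.

If $s=1$, then either condition for the affine branch implies $K\le1$, while $K^2\ge\ell(1)=1$. Thus $K=1$, and $r=\rho$ gives $\beta=\gamma=0$.

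\emph{The non-affine branch.} Here $\rho>1$, so $K\ge1$. Take $r=\rho$. Then
\begin{equation*}
  \beta=(\rho K-1)s-(\rho-1)K>0,\qquad\gamma=\frac{K-1+\beta}{1+s}>0.
\end{equation*}
Completing the square bounds \eqref{eq:expanded} by $(\ell(s^2)+\beta^2/\gamma)\|x\|^2$. Since $\ell(s^2)=1+(\rho K-1)(1-s^2)$ and $(\rho K-1)(1-s)=K-1-\beta$, we obtain
\begin{equation}\label{eq:second}
\begin{split}
  \ell(s^2)+\frac{\beta^2}{\gamma}
  &=1+(1+s)\Big(K-1-\beta+\frac{\beta^2}{K-1+\beta}\Big)\\
  &=1+\frac{(1+s)(K-1)^2}{K-1+\beta}=\mbd(s^2).
\end{split}
\end{equation}
This proves \eqref{eq:form}.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a singular value decomposition $A=V\diag(s_1,\dots,s_n)W^*$. Replacing $F$ by $V^*FW$ leaves $K$ unchanged and conjugates both sides of the desired inequality by the unitary $W$. We may therefore assume that $A=\diag(s_1,\dots,s_n)$.

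For each $s_j$, choose $q_j$ by Proposition \ref{prop:form}. Given $x\in\mathcal H^n$, define $d$ and $p$ as in Lemma \ref{lem:compression}. Using that lemma, and then summing \eqref{eq:form} over the $n$ coordinates, we find that
\begin{equation*}
  \|F(T)x\|^2\le\|Ax+d\|^2+\frac K\rho\big(\|p\|^2-\|Ap+d\|^2\big)
  \le\sum_{j=1}^n\mbd(s_j^2)\|x_j\|^2.
\end{equation*}
The last sum equals $\langle\mbd(A^*A)x,x\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
By Theorem \ref{thm:main}, it is enough to show that $\mbd(s^2)\le K^2$ for each singular value $s$ of $A$. On the affine branch, this is Lemma \ref{lem:K}. On the non-affine branch, \eqref{eq:second} and $\beta>0$ give $\mbd(s^2)\le1+2(K-1)\le K^2$.
\end{proof}

\begin{remark}
The statement in \cite{HV26} also describes the shape of $\mbd$, which we did not need but can read off. For $\rho\le1$, the function rises affinely from $\rho K\ge\rho^2$ to $1$. For $\rho>1$, the identity \eqref{eq:second} shows that the branches meet where $\beta=0$. It also shows that the non-affine branch equals $1+(K-1)^2/\gamma$, where $\gamma=K-1-K(\rho-1)\frac{1-s}{1+s}$ increases with $s$. So $\mbd$ is continuous and decreases from $\rho K\le\rho^2$ to $K\ge1$.
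\end{remark}

\section{Sharpness}\label{sec:sharpness}

For completeness, we recall from \cite{SV25} and \cite[Proposition 5.1]{HV26} the example that gives equality in Theorem \ref{thm:norm} for any prescribed contraction $A=V\diag(s_1,\dots,s_n)W^*$. Let
\begin{equation*}
  T=\begin{bmatrix}0&\rho\\0&0\end{bmatrix},\qquad
  \varphi_s(z)=\frac{s+z}{1+sz},\qquad
  F=V\diag(\varphi_{s_1},\dots,\varphi_{s_n})W^*,
\end{equation*}
where $\varphi_1=1$. Compressing the bilateral shift to two consecutive basis vectors shows that $T\in C_\rho$. The two singular values of $\varphi_s(T)=sI+(1-s^2)T$ have product $s^2$ and difference $\rho(1-s^2)$, so the larger one is $c_\rho(s^2)$. As $t_0$ is one of the numbers $s_j^2$, it follows that $\|F(T)\|\ge K$.

The sense in which the whole function $\mbd$ is optimal is a separate result, \cite[Theorem 5.3]{HV26}, which we neither use nor reprove.

\end{document}
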